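\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\F}{{\cal F}}
\newcommand{\Rot}{{\cal R}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\huge Rough droplet model with shell feedback}

\vspace{1cm}
{\bf abstract}
\end{center}

We study a metal cluster whose capillary waves, of all multipolarities, are in thermal equilibrium under the sum of the surface energy and the periodic-orbit shell energy. This coupled problem was left open by Pavloff and Schmit, whose rough droplet model weights the shapes by the surface energy alone. We prove two-sided bounds which reduce it to a zero-temperature minimization, each orbit being damped by a self-consistent roughness. For any finite set of orbits the error relative to the damped shell amplitude is $O(g\ln g^{-1})$, where $g$ is a reduced temperature. This holds uniformly in cluster size and shell filling. For large clusters with cold electrons and a given roughness $\Delta$, the shell free energy divided by $N^{1/6}$ tends to a negative constant, in which only $\frac34\Delta^2$ damps the orbits. We also obtain the size laws at fixed temperature, and show that the shell oscillation is at most of order $N^{2/15}\ln N$ instead of $N^{1/6}$.

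\vspace{0.5cm}
\noindent PACS numbers: 36.40.-c, 03.65.Sq, 68.03.Kn

\section{Introduction}

The shell and supershell structure of simple metal clusters is well described by the periodic orbits of a spherical cavity \cite{BB,Brack}. Two kinds of departure from the sphere modify this picture. Static deformations of Jahn--Teller type lower the energy between shell closures, and thermal motion of the surface shifts the phases of the orbits at random.

The second effect was studied by Pavloff and Schmit \cite{PS}. They computed the roughness $\Delta$ of a liquid drop and inserted it in the averaged trace formula of Ref.~\cite{Pav}. The resulting damping was too strong: the data of Chandezon {\it et al.}\ \cite{Cha} required $\Delta\simeq0.6$~\AA, against about $0.9$~\AA\ from the drop. They pointed out that the shell energy should itself enter the potential of the surface modes, and left the thermal average in this potential as an open problem.

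Other approaches cover parts of this problem. Static multipole deformations have been treated with Creagh's perturbative trace formula \cite{Cre,MBC}, and the exact second variation of eigenvalue sums at the sphere has been obtained recently \cite{Baur}. Finite-temperature shell-correction calculations minimize or average over a few shape parameters \cite{FP,YL}. Disorder has also been modelled by a random matrix \cite{Aku} or a corrugated mean field \cite{Ler}. In nanowires the shell potential has been included in the dynamics of the surface, for axisymmetric shapes \cite{ZKS,BSS}. We know of no controlled treatment in which the shell energy acts on all the modes of a two-dimensional surface. The difficulty is that the shell energy is large compared with the temperature, is not convex, and couples a number of modes growing like $N^{2/3}$.

In this paper we give such a treatment. In Sec.~2 we define the model and compute the damping of each orbit without assuming independent bounces. Sec.~3 contains the main result, the bounds (\ref{main}) on the free energy of the coupled system. In Sec.~4 we deduce the behaviour of large clusters, and in Sec.~5 we discuss the limits of the model and of the bounds. The longer proofs are given in three appendices.

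\section{Capillary waves and periodic orbits}

Consider $N$ monovalent atoms forming a drop of radius $R=r_SN^{1/3}$ and surface tension $\sigma$. Let $k$ be the Fermi wave vector, $\varepsilon_F$ the Fermi energy, and $x=kR$. The surface lies at the distance $R+\phi(\Omega)/k$ from the centre, with
\begin{equation}
\phi=\sum_i q_iY_i .
\end{equation}
The $Y_i$ are real spherical harmonics with mean square $1$ over the sphere. Their multipolarities satisfy $2\le\lambda_i\le\Lambda$, where $\Lambda$ is the integer part of $2.20\,N^{1/3}$ \cite{PS}.

We set $k_B=1$ and measure all energies in units of $\varepsilon_c=4\pi\sigma/k^2$. The surface energy and the temperature then read
\begin{equation}
V(q)=\frac12\sum_i\omega_iq_i^2,\qquad
\omega_i=(\lambda_i-1)(\lambda_i+2)\ge4,\qquad
g=\frac{T}{\varepsilon_c}=\frac{k^2T}{4\pi\sigma}.
\end{equation}
We write $\langle\cdot\rangle_0$ for the average with weight $e^{-V/g}$. The roughness of Ref.~\cite{PS} is given by $k^2\Delta^2=g\sum_i1/\omega_i$. There are $(m-1)(m+3)$ modes with $2\le\lambda_i\le m$, so the number ${\cal N}(\mu)$ of modes with $\omega_i<\mu$ obeys
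\begin{equation}\label{count}
{\cal N}(\mu)\le\tfrac54\mu .
\end{equation}

A family of periodic orbits $p=(n,t)$ has $n$ bounces and winding number $t$, with $n\ge2t$. We put
\[
s_p=\sin(\pi t/n),\qquad \ell_p=2ns_p,\qquad r_p=\gcd(n,t).
\]
The length of the orbit is $\ell_pR$, with $4t\le\ell_p\le2\pi t$, and $r_p$ is its number of repetitions. Let ${\bf u}_1,\dots,{\bf u}_n$ be the directions of the bounces of one member of the family. The other members are obtained by rotations $\Rot$. To first order in the change of their lengths, the shell energy of the deformed cluster is \cite{Pav,Cre,MBC}
\begin{equation}\label{W}
W(q)=\sum_pa_p\big\langle\sin(\varphi_p+\Phi_p[\phi])\big\rangle_\Rot,\qquad
\Phi_p[\phi]=2s_p\sum_{j=1}^n\phi(\Rot{\bf u}_j).
\end{equation}
Here $\langle\cdot\rangle_\Rot$ is the uniform average over rotations and $\varphi_p=\ell_px+\nu_p\pi/2$. For $n>2t$ one has \cite{BB,PS} $\nu_p=n+3/2$ and
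\begin{equation}\label{amp}
a_p=A\,b_pF_p,\qquad
A=\frac{\varepsilon_F}{\varepsilon_c}\sqrt{kR}\propto N^{1/6},\qquad
b_p=\frac{2(-1)^t\sin(2\pi t/n)}{\sqrt\pi\;n^{5/2}s_p^{3/2}} .
\end{equation}
The diameters $n=2t$ have $\nu_p=0$ and $a_p=-\varepsilon_FF_p/(4\pi\varepsilon_ct^3)$. The factor $F_p=X_p/\sinh X_p$, with $X_p=\pi x\ell_pT/2\varepsilon_F$, accounts for the thermal occupation of the levels. The roughness formula of Ref.~\cite{PS} takes $F_p=1$, a case we call {\it cold electrons}. The sum (\ref{W}) converges absolutely in both cases, since $s_p\ge2t/n$ gives
\begin{equation}\label{bp}
|b_p|\le C\,n^{-2}t^{-1/2},\qquad \sum_t|b_{n,t}|\le C\,n^{-3/2}.
\end{equation}
Throughout, $C$ and $c$ denote positive constants independent of $N$.

The quantity we wish to compute is the shell free energy
\begin{equation}\label{F}
\F=-g\ln\big\langle e^{-W/g}\big\rangle_0 .
\end{equation}
It is the change in the classical free energy of the drop when $W$ is added to its potential energy. Ref.~\cite{PS} evaluates the first cumulant $\langle W\rangle_0$. Note that a modification of $W$ which is nowhere larger than $\epsilon$ changes $\F$ by at most $\epsilon$.

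We first need the effect on $W$ of Gaussian fluctuations. The orthogonality relation $\langle Y_i(\Rot{\bf u})Y_{i'}(\Rot{\bf u}')\rangle_\Rot=\delta_{ii'}P_{\lambda_i}({\bf u}\cdot{\bf u}')$ gives
\begin{equation}\label{w}
\langle\Phi_p^2\rangle_\Rot=\ell_p^2\sum_iw_{pi}\,q_i^2,\qquad
w_{pi}=\frac1n\sum_{j=0}^{n-1}P_{\lambda_i}\Big(\cos\frac{2\pi jt}{n}\Big).
\end{equation}
In particular $0\le w_{pi}\le1$. For $\mu>0$, add to each $q_i$ an independent centred Gaussian variable of variance $g/\max(\omega_i,\mu)$. These are the capillary waves of a drop in which no mode is softer than $\mu$. The added phase is Gaussian, with a variance independent of $\Rot$. The average of $W$ is therefore the function $W_\mu(q)$ obtained by replacing $a_p$ with $a_pD_p(\mu)$ in (\ref{W}), where
\begin{equation}\label{D}
D_p(\mu)=\exp\Big\{-\frac{g\ell_p^2}{2}\sum_i\frac{w_{pi}}{\max(\omega_i,\mu)}\Big\}.
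\end{equation}
It is shown in Appendix A that, for $\mu\ge4$ and uniformly in $p$ and $\Lambda$,
\begin{equation}\label{Dmu}
\ln D_p(\mu)=-2r_pn\,s_p^2\,k^2\Delta_\mu^2+O(g\ell_p^2\mu^{-1/4}),
\end{equation}
with the effective roughness
\begin{equation}\label{Deff}
\Delta_\mu^2=\frac{T}{4\pi\sigma}\sum_{\lambda=2}^\Lambda
\frac{2\lambda+1}{\max\{(\lambda-1)(\lambda+2),\mu\}} .
\end{equation}
For $4\le\mu\le\Lambda^2$ one has $k^2\Delta_\mu^2=g[\ln(\Lambda^2/\mu)+O(1)]$.

The value $\mu=4$ corresponds to the free drop: $\Delta_4=\Delta$ and $W_4(0)=\langle W\rangle_0$. In this case the correlations between bounces can be summed in closed form. As $\Lambda\to\infty$,
\begin{equation}\label{D4}
\ln D_p(4)=-2r_pn\,s_p^2\big[k^2\Delta^2+g\,\Gamma_{n/r_p}+g\,o(1)\big],
\end{equation}
\begin{equation}\label{Gam}
\Gamma_m=\frac{11}6-\frac m2-2\gamma_E-2\ln(2m)-\psi\Big(\frac1m\Big)-\psi\Big(1-\frac1m\Big),
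\end{equation}
where $\psi$ is the digamma function and $\gamma_E$ is Euler's constant. The damping of Ref.~\cite{PS} is recovered by setting $r_p=1$ and $\Gamma=0$. Since $\Gamma_3=\frac13+\ln\frac34$ and $\Gamma_4=-\frac16$, that approximation is good for the triangle and the square. Correlations thus change the damping of these two orbits very little, and we turn to the feedback.

\section{Shell free energy of a rough droplet}

We introduce the damped amplitude, the damped stiffness and the minimal energy
\begin{equation}\label{BKE}
B(\mu)=\sum_p|a_p|D_p(\mu),\quad
K(\mu)=\sum_p|a_p|\ell_p^2D_p(\mu),\quad
E(\mu)=\min_q\,[V(q)+W_\mu(q)].
\end{equation}
One has $|W_\mu|\le B(\mu)\le K(\mu)/16$. By (\ref{w}), all the eigenvalues of the Hessian of $W_\mu$ lie in $[-K(\mu),K(\mu)]$. The quantity $E(\mu)$ is the result of an ordinary zero-temperature search for the best shape, carried out with damped orbits. We call $\mu$ {\it admissible} if
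\begin{equation}\label{adm}
K(y)\le y/2\qquad\mbox{for all } y\ge\mu .
\end{equation}
The value $\mu=2K(\infty)$ is admissible whenever it is finite. This is so for any finite set of orbits, and for the complete sum with its thermal factors.

Our main result is the following. {\it For all $N$, $g$, amplitudes $a_p$ and phases $\varphi_p$, and for every admissible $\mu$,}
\begin{equation}\label{main}
\boxed{\;E(\mu)-{\cal E}_1-{\cal E}_2\;\le\;\F\;\le\;E(\mu)+\tfrac5{16}\,g\mu\;}
\end{equation}
{\it where}
\begin{align}
{\cal E}_1&=\inf_{0<\epsilon\le1}\Big\{\epsilon\,[E(\mu)+B(\mu)]+\tfrac12g\,{\cal N}(\mu)\ln\frac1\epsilon\Big\}
\le\tfrac58\,g\mu\Big[1+\ln_+\frac1{10g}\Big],\label{E1}\\
{\cal E}_2&=\tfrac54\,g\int_\mu^\infty\frac{K(y)^2}{y^2}\,dy .\label{E2}
\end{align}
{\it The upper bound in (\ref{main}) holds for every $\mu>0$, admissible or not.} Here $\ln_+=\max(\ln,0)$.

The upper bound follows from the Gibbs--Bogoliubov inequality. We take a Gaussian trial distribution centred at the minimizer in (\ref{BKE}), with variances $g/\max(\omega_i,\mu)$. This gives
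\[
\F\le E(\mu)+\frac g2\sum_{\omega_i<\mu}\Big[\ln\frac\mu{\omega_i}-1+\frac{\omega_i}\mu\Big]
=E(\mu)+\frac g2\int_0^\mu{\cal N}(y)\Big(\frac1y-\frac1\mu\Big)dy ,
\]
and by (\ref{count}) the last integral is at most $5\mu/8$. Gaussian trial states of this kind are familiar from the sine-Gordon and roughening problems \cite{Col,Sai}.

The substance of (\ref{main}) is the lower bound, which says that no other distribution of shapes does much better. It is proved in Appendix B. The fluctuations are integrated out progressively, and at each stage the exact result is compared with a minimization over the same degrees of freedom. The comparison costs little as long as the damped shell energy cannot overcome the stiffness of the fluctuations being removed. This is the meaning of (\ref{adm}).

Let us see how accurate the result is. Take any finite set of orbits, with $\ell_p\le\ell_{\max}$, and suppose that $g\ell_{\max}^2\le2/5$. From (\ref{count}) and (\ref{D}),
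\[
0\le\frac{\partial\ln D_p}{\partial\ln\mu}\le\tfrac58g\ell_p^2\le\tfrac14 ,
\]
so that $K(y)\le K(\mu)(y/\mu)^{1/4}$ for $y\ge\mu$. Hence the self-consistency equation
\begin{equation}\label{sc}
\mu=2K(\mu)
\end{equation}
has a unique solution, which is admissible and has ${\cal E}_2\le\frac54gK(\mu)$. For this solution
\begin{equation}\label{rel}
\frac{|\F-E(\mu)|}{B(\mu)}\le\frac54\,g\,\ell_{\max}^2\Big[2+\ln\frac1{10g}\Big].
\end{equation}
The right-hand side depends neither on $N$ nor on the amplitudes and phases. It thus covers closed and open shells, weak and strong coupling. The error is measured against the {\it damped} amplitude, so (\ref{rel}) remains informative when $g\ln\Lambda$ is large and the damping is severe.

The two mechanisms mentioned in the Introduction are now combined in one formula. Deformations of Jahn--Teller type are contained in the minimization (\ref{BKE}). Roughness enters through $\Delta_\mu$, which is smaller than $\Delta$ as soon as $\mu>4$.

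The logarithm in (\ref{rel}) cannot be removed in general. Keep $\Lambda$ and the amplitudes fixed, so that $E(\mu)=E(\infty)+O(g)$, and suppose that the zero-temperature minimum is not spherical. Its rotated copies form a manifold of dimension at least 2. Restricting (\ref{F}) to a tube of width $\sqrt g$ around this manifold gives $\F\le E(\mu)-g\ln(1/g)+O(g)$. On the other hand, at an ideal shell closure, where $a_p\sin\varphi_p=-|a_p|$ for all the orbits retained, $E=-B$ and ${\cal E}_1=0$. The error is then at most $\frac54gK(\mu)$.

The bounds also tell when feedback can be neglected. Suppose that $\mu=4$ is admissible. Then $V+W_4$ is strictly convex, and by symmetry its minimum is the sphere. Moreover ${\cal N}(4)=0$, so that
\begin{equation}\label{weak}
0\le\langle W\rangle_0-\F\le{\cal E}_2 .
\end{equation}
This is a precise form of the suggestion, made in Ref.~\cite{PS}, that roughness suppresses static deformations.

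For sodium with $\sigma=190$~K\,\AA$^{-2}$ one has $\varepsilon_c\simeq0.24$~eV, and $g\simeq0.14$ at 400~K. At $N=200$, with cold electrons, Eqs.~(\ref{amp}) and (\ref{D4}) give $K(4)\simeq13$ for the triangle and the square alone, whereas (\ref{weak}) requires $K(4)\le2$. When in phase, these two damped orbits add about 3 to the quadrupole stiffness $\omega=4$. Feedback is therefore appreciable at the sizes studied in Ref.~\cite{Cha}.

\section{Large clusters}

In this section we take cold electrons and let $N\to\infty$ at fixed $k$ and $\sigma$. The proofs are in Appendix C.

The schematic law of Ref.~\cite{PS} is an oscillation of amplitude $N^{1/6}$, reduced by the roughness. Feedback changes this behaviour. A drop can shift its radius by $\delta/k$ over almost all of its surface, and conserve its volume by forming two small dimples or bumps at the poles. The few orbits which hit the poles are spoiled, and all the others acquire the phases of a cluster of a different size. The cost in surface energy does not depend on $N$, while the gain grows like $N^{1/6}$. (Localized defects play a comparable role when a nanowire changes its radius \cite{BSS}.)

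To state the consequence, write $\F(x)$ for the free energy as a function of the variable $x$ in the phases $\varphi_p$, with the slowly varying quantities $a_p$ and $\Lambda$ frozen. For the complete orbit sum, for bounded $\delta$ and uniformly in the temperature,
\begin{equation}\label{osc}
|\F(x+\delta)-\F(x)|=O(N^{2/15}\ln N).
\end{equation}
The oscillation over any fixed number of shells is thus of lower order than $N^{1/6}$.

The term of order $N^{1/6}$ does not disappear, however, and it can be identified exactly. Keep the roughness $\Delta$ fixed, which means that $g$ decreases like $1/\ln N$. For $v\ge0$ and for any continuous function $f$ on the sphere, with no constraint on its mean, define
\begin{equation}
J_v[f]=\sum_{n>2t}b_p\,e^{-2r_pns_p^2v}\,\big\langle\sin(\nu_p\pi/2+\Phi_p[f])\big\rangle_\Rot,\qquad
J_\infty(v)=\inf_fJ_v[f].
\end{equation}
For the complete orbit sum,
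\begin{equation}\label{lim}
\lim_{N\to\infty}\frac{\F}{A}=J_\infty\big(\tfrac34k^2\Delta^2\big)<0 .
\end{equation}
The factor $3/4$ has a simple origin. The shell stiffness $\mu\propto N^{1/6}$ controls the modes up to $\lambda\propto N^{1/12}$, while the cutoff is at $\Lambda\propto N^{1/3}$. These modes carry one quarter of the logarithm which makes up $\Delta^2$.

We now keep the temperature fixed, with no assumption that $g$ is small. By (\ref{Dmu}), the damping of each orbit is a power law:
\begin{equation}\label{eta}
D_p(\mu)\asymp(\mu/\Lambda^2)^{\eta_p/2},\qquad\eta_p=4g\,r_pn\,s_p^2\qquad(4\le\mu\le\Lambda^2),
\end{equation}
where $\asymp$ means that the ratio stays between two positive constants. Consider a finite set of orbits with $n>2t$, in which the smallest exponent $\eta$ is attained by a single orbit. The amplitude of $\langle W\rangle_0$ is then of order $N^{(1-2\eta)/6}$, while
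\begin{align}
-\F&\asymp N^{(1-2\eta)/(6-3\eta)}&&\mbox{if }\ \eta<\tfrac12,\label{strong}\\
\F&=\langle W\rangle_0+o\big(N^{(1-2\eta)/6}\big)&&\mbox{if }\ \tfrac12<\eta<\tfrac32 .\label{free}
\end{align}
Below $\eta=1/2$ feedback changes the exponent. It raises the uncoupled amplitude to the power $2/(2-\eta)$, which is the usual sine-Gordon scaling. In the range (\ref{free}) the uncoupled average is asymptotically exact. For the triangle and the square, $\eta_3=9g$ and $\eta_4=8g$. The threshold is then $T=\pi\sigma/4k^2$, about 175~K for the parameters used above.

The complete sum has no such threshold, because $\eta_p\to0$ for polygons with many sides. At any fixed $g>0$ and for large $N$,
\begin{equation}\label{logs}
c\,\frac{N^{1/6}}{\ln^2N}\le-\F\le C\,\frac{N^{1/6}}{\ln N}.
\end{equation}
Capillary waves therefore cost only logarithms in the total shell binding. We have not determined the exact power of $\ln N$.

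\section{Discussion}

The rough droplet model treated the surface as a source of noise for the electrons. We have included the reaction of the electrons on all the surface modes, as Ref.~\cite{PS} proposed, and have bounded the resulting free energy from both sides. For a finite set of orbits at small $g$, the prescription is to solve (\ref{sc}), damp the orbits with (\ref{D}), and minimize over shapes. It has no adjustable parameter, and its error (\ref{rel}) is of optimal order.

These statements are theorems about the functional $V+W$. That functional rests on the same approximations as Ref.~\cite{PS}: a harmonic surface energy, a Debye cutoff, and a first-order change in the orbit lengths. It neglects diffraction by the shortest capillary waves, which may matter in particular for repeated and grazing orbits. We do not claim to control the exact quantum spectrum of the rough cavity.

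The bounds (\ref{main}) hold at every size and allow for the thermal factors $F_p$. The laws of Sec.~4 are for cold electrons. If the $F_p$ are kept at fixed $T$, they eventually suppress all shell effects exponentially in $N^{1/3}$. Moreover the gain in (\ref{osc}) is only about $N^{-1/30}$, so this result does not conflict with the oscillations observed for a few thousand atoms.

Finally, our constants are too large to give a narrow bracket for hot sodium, where only the variational upper bound is likely to be useful numerically. Feedback reduces the effective roughness, which is the direction required by the data of Ref.~\cite{Cha}. We have not carried out the numerical minimization needed to decide whether it accounts for the fitted value of 0.6~\AA.

\appendix
\renewcommand{\theequation}{\Alph{section}\arabic{equation}}

\section*{Appendix A}
\setcounter{section}{1}\setcounter{equation}{0}

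This appendix derives (\ref{Dmu}) and (\ref{D4}). The distinct bounces of the orbit form a regular polygon with $m=n/r_p$ vertices, so that
\[
w_{pi}=\frac1m\sum_{j=0}^{m-1}P_{\lambda_i}\Big(\cos\frac{2\pi j}m\Big).
\]
The term $j=0$ equals $1/m$. Since $\ell_p^2/2m=2r_pns_p^2$, it gives the main term of (\ref{Dmu}).

If $m$ is even, the term $j=m/2$ equals $(-1)^{\lambda_i}/m$. The sequence $(2\lambda+1)/\max(\omega_\lambda,\mu)$ first increases and then decreases, and its maximum is $O(\mu^{-1/2})$. Its alternating sum is therefore also $O(\mu^{-1/2})$.

For the other terms we use Bernstein's inequality $|P_\lambda(\cos\vartheta)|\le(\lambda|\sin\vartheta|)^{-1/2}$. The sum of $|\sin(2\pi j/m)|^{-1/2}$ over these terms is at most $Cm$. They thus contribute $O(\lambda_i^{-1/2})$ to $w_{pi}$, uniformly in $m$. Finally $\sum_\lambda\lambda^{1/2}/\max(\omega_\lambda,\mu)=O(\mu^{-1/4})$, which proves (\ref{Dmu}).

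For $\mu=4$ we need the following classical Green function (see {\it e.g.}\ \cite{Szm}), for $-1\le u<1$:
\begin{equation}\label{G}
G(u)=\sum_{\lambda\ge2}\frac{(2\lambda+1)P_\lambda(u)}{(\lambda-1)(\lambda+2)}
=-\frac12-\frac43u-u\ln\frac{1-u}2 .
\end{equation}
To check this formula, note that the right-hand side is orthogonal to $1$ and $u$, and satisfies $[(1-u^2)G']'+2G=1+3u$. The quantity $(1-u^2)G'$ tends to 2 at $u=1$ and to 0 at $u=-1$. Two integrations by parts then give $\frac12\int_{-1}^1GP_\lambda\,du=1/\omega_\lambda$ for $\lambda\ge2$. The series converges locally uniformly inside the interval, and at $u=-1$ it sums directly to $5/6$.

Hence (\ref{D4}) holds with
\[
\Gamma_m=\sum_{j=1}^{m-1}G\Big(\cos\frac{2\pi j}m\Big)
=\frac43-\frac{m-1}2-2\sum_{j=1}^{m-1}\cos\frac{2\pi j}m\,\ln\sin\frac{\pi j}m .
\]
By Gauss's digamma theorem the last sum equals $\psi(1/m)+\gamma_E+\ln(2m)+\frac\pi2\cot(\pi/m)$. The reflection formula $\pi\cot\pi y=\psi(1-y)-\psi(y)$ then yields (\ref{Gam}).

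\section*{Appendix B}
\setcounter{section}{2}\setcounter{equation}{0}

Here we prove the lower bound in (\ref{main}). The progressive integration is that of the Wilson--Polchinski flow \cite{Pol,BBD}, with the decomposition of the covariance associated with Litim's cutoff \cite{Lit}. Estimates made scale by scale have been used for cosine interactions in Ref.~\cite{LRV}. We compare the flow with the Hopf--Lax minimum of the already smoothed potential, which makes the terms linear in the Hessian cancel.

It is enough to treat a finite set of orbits. Indeed truncation preserves admissibility, and the truncated sums converge uniformly in $q$.

For $0<z\le1/\mu$, let $Q_z$ be the diagonal matrix with entries $\min(z,1/\omega_i)$. Its derivative with respect to $z$ is the projector $\Pi_z$ on the modes with $\omega_i<1/z$, and ${\rm Tr}\,\Pi_z\le5/(4z)$ by (\ref{count}). The function $W_{1/z}$ is the Gaussian average of $W$ with covariance $gQ_z$. Denoting Hessians by a double prime, we thus have
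\begin{equation}\label{heat}
\partial_zW_{1/z}=\tfrac g2\,{\rm Tr}\,(\Pi_zW_{1/z}'').
\end{equation}
Derivatives in $z$ are understood away from the finitely many values $1/\omega_i$, across which all the functions below are continuous.

Define
\begin{equation}\label{U}
U_z(q)=\min_\xi\Big[W_{1/z}(q+\xi)+\tfrac12\,\xi\cdot Q_z^{-1}\xi\Big].
\end{equation}
We have $Q_z^{-1}\ge1/z$, and admissibility gives $\|W_{1/z}''\|\le1/(2z)$. The bracket is therefore strictly convex in $\xi$, and its minimizer is unique and smooth in $q$. The function $U_z$ is bounded, has bounded first and second derivatives, and tends uniformly to $W$ as $z\to0$.

At the minimizer,
\[
\nabla U_z(q)=\nabla W_{1/z}(q+\xi)=-Q_z^{-1}\xi .
\]
Put $H=W_{1/z}''(q+\xi)$. Differentiating these relations in $q$ gives $U_z''=H(1-Q_zU_z'')$, that is
\begin{equation}\label{hess}
U_z''=H-H(Q_z^{-1}+H)^{-1}H .
\end{equation}
Differentiating (\ref{U}) in $z$ and using (\ref{heat}) gives
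\[
\partial_zU_z=\tfrac g2{\rm Tr}(\Pi_zH)-\tfrac12|\Pi_z\nabla U_z|^2 .
\]
Together with (\ref{hess}), this shows that
\begin{equation}\label{rho}
\rho_z\equiv\partial_zU_z-\tfrac g2{\rm Tr}(\Pi_zU_z'')+\tfrac12|\Pi_z\nabla U_z|^2
=\tfrac g2\,{\rm Tr}\big[\Pi_zH(Q_z^{-1}+H)^{-1}H\big].
\end{equation}
Since $0<(Q_z^{-1}+H)^{-1}\le2z$ and $\|H\|\le K(1/z)$, we obtain
\begin{equation}\label{rhob}
0\le\rho_z\le\frac g2\cdot\frac5{4z}\cdot2z\,K(1/z)^2=\tfrac54\,gK(1/z)^2 .
\end{equation}

Let $\langle\cdot\rangle_z$ be the Gaussian average over the remaining fluctuations, with variances $g(1/\omega_i-z)$ for $\omega_i<1/z$ and with $q_i=0$ for the other modes. Put $Z(z)=\langle e^{-U_z/g}\rangle_z$, so that $Z(0)=e^{-\F/g}$. The nonzero variances decrease at the rate $g$, hence
\[
\frac{dZ}{dz}=\Big\langle\partial_ze^{-U_z/g}-\tfrac g2{\rm Tr}\big[\Pi_z(e^{-U_z/g})''\big]\Big\rangle_z
=-\frac1g\big\langle\rho_z\,e^{-U_z/g}\big\rangle_z .
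\]
By (\ref{rhob}), $d\ln Z/dz\ge-\frac54K(1/z)^2$. Integrating from $0$ to $1/\mu$, we find
\begin{equation}\label{step}
\F\ge-g\ln Z(1/\mu)-{\cal E}_2 .
\end{equation}

It remains to bound $Z(1/\mu)$. This is an average over ${\cal N}(\mu)$ variables, with weight $e^{-V_1/g}$ and
\[
V_1(q)=\frac12\sum_{\omega_i<\mu}\frac{q_i^2}{1/\omega_i-1/\mu}.
\]
Write $U=U_{1/\mu}$. The inequality $q^2/a+\xi^2/b\ge(q+\xi)^2/(a+b)$, applied to each mode, shows that $V_1+U\ge E(\mu)$. Also $U\ge-B(\mu)$. For $0<\epsilon\le1$ it follows that
\[
V_1+U=(1-\epsilon)(V_1+U)+\epsilon U+\epsilon V_1\ge E-\epsilon(E+B)+\epsilon V_1 .
\]
The ratio of the integrals of $e^{-\epsilon V_1/g}$ and $e^{-V_1/g}$ is $\epsilon^{-{\cal N}(\mu)/2}$. Therefore $-g\ln Z(1/\mu)\ge E-{\cal E}_1$, which together with (\ref{step}) proves (\ref{main}).

Finally $E+B\le2B\le K/8\le\mu/16$. The choice $\epsilon=\min(1,10g)$ then gives the explicit estimate in (\ref{E1}).

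\section*{Appendix C}
\setcounter{section}{3}\setcounter{equation}{0}

We prove here the statements of Sec.~4. The diameters contribute $O(1)$ to $W$, uniformly in the shape, and are omitted. Recall that $A\asymp\Lambda^{1/2}$ and $\Lambda\asymp N^{1/3}$.

\medskip
\noindent{\it The trial deformation.} For an integer $1\le M\le\Lambda/2$, put
\[
\beta=(2M+1)\cos^{2M}\vartheta,\qquad\chi=1-\beta .
\]
The function $\chi$ is even and has zero mean, so it contains only the multipolarities $2\le\lambda\le2M$. Since $\omega_\lambda\le\lambda(\lambda+1)$, the energy $V(\chi)$ is at most half the mean of $|\nabla\beta|^2$:
\begin{equation}\label{cost}
V(\delta\chi)\le\delta^2\,\frac{4M^2(2M+1)^2}{16M^2-1}\le3\delta^2M^2 .
\end{equation}
Furthermore, for any function $f$ and any phase $\varphi$,
\begin{equation}\label{shift}
\Big|\big\langle\sin(\varphi+\Phi_p[f+\delta\chi])-\sin(\varphi+\ell_p\delta+\Phi_p[f])\big\rangle_\Rot\Big|\le\min(2,n\zeta),
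\end{equation}
where $\zeta=M^{-1}\{1+\ln_+[(2M+1)|\delta|]\}$. Indeed the two sines differ by at most $\sum_j\min\{2,2|\delta|\beta(\Rot{\bf u}_j)\}$. Each $\Rot{\bf u}_j$ is uniformly distributed, and $\beta\le(2M+1)e^{-2M(1-|\cos\vartheta|)}$. Integrating over $|\cos\vartheta|$ bounds the mean of each term by $\zeta$.

\medskip
\noindent{\it Proof of (\ref{osc}).} In the integral defining $\F(x+\delta)$, change variables from $\phi$ to $\phi-\delta\chi$. By (\ref{shift}), the shell energy becomes that at $x$, up to an error at most $\sum_p|a_p|\min(2,n\zeta)$. The surface energy increases by $V(\delta\chi)$ plus a term linear in $q$. The equilibrium distribution at $x$ is isotropic, so this linear term has zero mean. Jensen's inequality, applied also with the two sizes exchanged, gives
\[
|\F(x+\delta)-\F(x)|\le3\delta^2M^2+\sum_p|a_p|\min(2,n\zeta).
\]
By (\ref{bp}) the sum is at most $CA\zeta^{1/2}$. The choice $M\asymp A^{2/5}$ proves (\ref{osc}).

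\medskip
\noindent{\it Proof of (\ref{lim}).} Since $\sum|b_p|$ converges, a finite truncation changes both $\F/A$ and $J_\infty$ by an arbitrarily small amount. We may thus work with a finite set of orbits.

Take $\mu=2K(\infty)\asymp\Lambda^{1/2}$. As $g\to0$, the bounds (\ref{main}) give $\F=E(\mu)+o(A)$. Moreover
\[
\frac{\Delta_\mu^2}{\Delta^2}=\frac{\frac32\ln\Lambda+O(1)}{2\ln\Lambda+O(1)}\to\frac34 .
\]
With $v=\frac34k^2\Delta^2$, Eq.~(\ref{Dmu}) yields $W_\mu/A=J_v[x+\phi]+o(1)$, uniformly in $\phi$. Since $V\ge0$, we get $\liminf\F/A\ge J_\infty(v)$.

For the converse, fix $\epsilon>0$ and choose a finite sum of spherical harmonics $f$ with $J_v[f]\le J_\infty(v)+\epsilon$. Let $f_0$ be its mean and $f_2$ its part with $\lambda\ge2$. Its dipole part does not affect $J_v$, because $\sum_j{\bf u}_j=0$.

We use Bohr's theorem on almost periods. It provides a length $h$ such that every interval of length $h$ contains a number $y$ for which all the $\ell_py$ are within $\epsilon$ of multiples of $2\pi$. Hence for each $N$ there is a $\delta\in[0,h]$ for which $y=x+\delta-f_0$ has this property.

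Choose $M$, independent of $N$, so that $n\zeta\le\epsilon$ for all the orbits retained and all $\delta\in[0,h]$. The shape $\phi=f_2+\delta\chi$ has bounded surface energy by (\ref{cost}). By (\ref{shift}) it satisfies $J_v[x+\phi]\le J_v[f]+C\epsilon$. Thus $\limsup\F/A\le J_\infty(v)+C\epsilon$, and the limit follows.

To find its sign, take $f$ equal to a constant $y$. Let $p$ be the triangle, which is the only orbit of its length. Average $J_v[y]$ over the real line with the non-negative weight $1-{\rm sgn}(b_p)\sin(\ell_py+\nu_p\pi/2)$, whose mean is 1. Only the triangle contributes, and we obtain $J_\infty(v)\le-\frac12|b_p|e^{-9v/2}<0$.

\medskip
\noindent{\it Proof of (\ref{strong}) and (\ref{free}).} From (\ref{eta}) and $D_p\le1$ we have, for all $y\ge4$,
\begin{equation}\label{Kb}
K(y)\le CA\min\{1,(y/\Lambda^2)^{\eta/2}\}.
\end{equation}

Suppose first that $\eta<1/2$, and put $\mu_*=\Lambda^{(1-2\eta)/(2-\eta)}$. Then $K(y)\le C\mu_*(y/\mu_*)^{\eta/2}$. A sufficiently large constant multiple of $\mu_*$ is therefore admissible, and for it $B$ and ${\cal E}_2$ are $O(\mu_*)$. Taking $\epsilon=1$ in (\ref{E1}) gives $\F\ge-B-{\cal E}_2\ge-C\mu_*$.

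For the upper bound take $\mu=\kappa\mu_*$, with $\kappa$ a small constant, and let $p$ be the least damped orbit. Choose $\delta\in[0,2\pi/\ell_p]$ so that $a_p\sin(\varphi_p+\ell_p\delta)=-|a_p|$, and a fixed $M$ for which $n\zeta\le1/2$. The other orbits are negligible by (\ref{eta}). The shape $\delta\chi$ thus gives $E(\mu)\le-c\kappa^{\eta/2}\mu_*$ for large $N$, with $c$ independent of $\kappa$. For small $\kappa$ this dominates the term $\frac5{16}g\kappa\mu_*$ in (\ref{main}), which proves (\ref{strong}).

If $1/2<\eta<3/2$, Eq.~(\ref{Kb}) gives $K(y)/y\le C\Lambda^{1/2-\eta}$ for all $y\ge4$. Hence $\mu=4$ is admissible for large $N$. It also gives
\[
{\cal E}_2\le C(\Lambda^{1-2\eta}+\Lambda^{-1})\ln\Lambda=o(\Lambda^{1/2-\eta}),
\]
and (\ref{free}) follows from (\ref{weak}).

\medskip
\noindent{\it Proof of (\ref{logs}).} By (\ref{bp}), the orbits with $n>\ln^6\Lambda$ can be dropped at a cost $O(A/\ln^3\Lambda)$. For the remaining ones $K(\infty)\le CA\ln^{12}\Lambda$. Thus $\mu=\Lambda$ is admissible for large $N$, with ${\cal E}_2=O(\ln^{24}\Lambda)$. Eq.~(\ref{Dmu}) and $\ell_p\ge4t$ give $D_p(\Lambda)\le\exp(-4gt^2\ln\Lambda/n)$. Consequently
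\[
B(\Lambda)\le CA\sum_{t,n}t^{-1/2}n^{-2}e^{-4gt^2\ln\Lambda/n}
\le\frac{CA}{\ln\Lambda}\sum_tt^{-5/2}.
\]
Since $\F\ge-B-{\cal E}_2$, this proves the second inequality in (\ref{logs}).

For the first one, take $\mu=4$ and the polygon $p=(n,1)$ with $n=\lceil\ln\Lambda\rceil$. It has $|b_p|\ge cn^{-2}$, and $D_p(4)\ge c$ by (\ref{Dmu}). Its length $\ell_p=2n\sin(\pi/n)$ differs from all the others by at least $cn^{-3}$, since the orbits with $t\ge2$ have lengths at least $8>2\pi$.

Average the function $\sum_{p'}a_{p'}D_{p'}(4)\sin(\varphi_{p'}+\ell_{p'}\delta)$ over $0\le\delta\le h=\Lambda^{1/20}$, with the weight $1-{\rm sgn}(a_p)\sin(\varphi_p+\ell_p\delta)$. The result is $-\frac12|a_p|D_p(4)+O(An^3/h)$. For some $\delta\in[0,h]$ the function is therefore at most $-cA/\ln^2\Lambda$.

Now use the shape $\delta\chi$ with $M=\lceil\Lambda^{1/10}\rceil$. Its surface energy is $O(\Lambda^{3/10})$ by (\ref{cost}), and the total error from (\ref{shift}) is $O(A\Lambda^{-1/10}\ln^7\Lambda)$. Both are negligible compared with $A/\ln^2\Lambda$. The upper bound in (\ref{main}) completes the proof.

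\begin{thebibliography}{99}
\bibitem{BB} R. Balian and C. Bloch, Ann. Phys. (N.Y.) {\bf 69}, 76 (1972).
\bibitem{Brack} M. Brack, Rev. Mod. Phys. {\bf 65}, 677 (1993).
\bibitem{PS} N. Pavloff and C. Schmit, Phys. Rev. B {\bf 58}, 4942 (1998); cond-mat/9709341.
\bibitem{Pav} N. Pavloff, J. Phys. A {\bf 28}, 4123 (1995); chao-dyn/9505009.
\bibitem{Cha} F. Chandezon, S. Bj{\o}rnholm, J. Borggreen and K. Hansen, Phys. Rev. B {\bf 55}, 5485 (1997).
\bibitem{Cre} S. C. Creagh, Ann. Phys. (N.Y.) {\bf 248}, 60 (1996).
\bibitem{MBC} P. Meier, M. Brack and S. C. Creagh, Z. Phys. D {\bf 41}, 281 (1997).
\bibitem{Baur} M. Baur, {\it Sums of Dirichlet eigenvalues in proximity of the disk and the ball}, arXiv:2610.13256.
\bibitem{FP} S. Frauendorf and V. V. Pashkevich, in {\it Large Clusters of Atoms and Molecules}, edited by T. P. Martin (Kluwer, Dordrecht, 1996), p.~201.
\bibitem{YL} C. Yannouleas and U. Landman, Phys. Rev. Lett. {\bf 78}, 1424 (1997).
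\bibitem{Aku} V. M. Akulin, C. Br\'echignac and A. Sarfati, Phys. Rev. Lett. {\bf 75}, 220 (1995).
\bibitem{Ler} J. Lerm\'e {\it et al.}, Phys. Rev. B {\bf 52}, 2868 (1995).
\bibitem{ZKS} C.-H. Zhang, F. Kassubek and C. A. Stafford, Phys. Rev. B {\bf 68}, 165414 (2003).
\bibitem{BSS} J. B\"urki, C. A. Stafford and D. L. Stein, Phys. Rev. Lett. {\bf 95}, 090601 (2005).
\bibitem{Col} S. Coleman, Phys. Rev. D {\bf 11}, 2088 (1975).
\bibitem{Sai} Y. Saito, Z. Phys. B {\bf 32}, 75 (1978).
\bibitem{Szm} R. Szmytkowski, J. Math. Phys. {\bf 47}, 063506 (2006).
\bibitem{Pol} J. Polchinski, Nucl. Phys. B {\bf 231}, 269 (1984).
\bibitem{BBD} R. Bauerschmidt, T. Bodineau and B. Dagallier, {\it Stochastic dynamics and the Polchinski equation: an introduction}, arXiv:2307.07619.
\bibitem{Lit} D. F. Litim, Phys. Rev. D {\bf 64}, 105007 (2001).
\bibitem{LRV} H. Lacoin, R. Rhodes and V. Vargas, Probab. Theory Relat. Fields {\bf 185}, 1 (2023).
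\end{thebibliography}

\end{document}
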